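\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\HH}{\mathbf{H}^3}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\rs}{\overline{\mathbf{C}}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbf{C})}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\wh}{\widehat}

\title{Pinching, roots and strong limits of Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

J\o rgensen's conjecture predicts that an algebraically convergent sequence of discrete faithful representations into $\PSL$ converges strongly unless some element becomes parabolic in the limit. Anderson and Canary \cite{AC} proved strong convergence, and convergence of the limit sets, for type-preserving sequences whose limit has non-empty domain of discontinuity.

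We determine exactly when their conclusion holds, allowing new parabolics, torsion and unfaithful representations. If the domain of discontinuity of the limit is non-empty, it holds if and only if the limit acquires \emph{no new roots} and every puncture of its conformal boundary is \emph{pinched} in the approximates. If the domain is empty, one must also exclude virtual fibers (see Theorem \ref{main}). For faithful sequences, pinching alone is equivalent to strong convergence (see Corollary \ref{faithful}). We also remove the assumption that the approximates are discrete. It is enough to test discreteness, and the conditions above, on finitely many subgroups attached to the ends of the limit (see Theorem \ref{general}).

J\o rgensen's conjecture itself is now a theorem. Evans \cite{Ev} extended the results of \cite{AC} to weakly type-preserving sequences, and the remaining cases follow from tameness \cite{Ag,CG} and the covering theorem \cite{Ca}. The work closest to ours is that of Biringer and Souto \cite{BS} on unfaithful sequences with torsion-free images. They discovered the obstruction coming from roots, and proved that it is the only one if the limit has no parabolics. They also discuss an extension to limits with cusps, which recovers the theorem of Evans.

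New parabolics have been treated in two settings. For geometrically finite limits, strong convergence is detected on the cusp subgroups (J\o rgensen and Marden \cite{JM}, McMullen \cite{Mc2}; see also Guilloux and Weisman \cite{GW}). Examples of Brock \cite{Br} show that this fails for geometrically infinite limits. For faithful representations uniformizing a fixed manifold with incompressible boundary, Anderson and Lecuire \cite{AL} describe strong convergence in terms of all the end invariants. Our criterion makes no assumption on the topology, and involves neither ending laminations nor limiting conformal structures.

Our proof completes a deformed compact piece of the limit to a covering space. This strategy goes back to Thurston's Dehn surgery theorem \cite{Th}, and a version of it is used in \cite{BS}. The importance of following cusp regions into the approximates is an insight of \cite{AC}. The main new ingredient is a two-stage gluing which handles a geometrically infinite end next to a new cusp.

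\section{Preliminaries}

Here we fix notation, state the results that we quote, and prove some elementary lemmas.

\subsection{Convergence of representations}

Kleinian groups are allowed to have torsion. We write $\Lambda(\Gamma)$ for the limit set of $\Gamma$, $\Omega(\Gamma)$ for its domain of discontinuity, $CH(\Gamma)\subset\HH$ for the convex hull of $\Lambda(\Gamma)$, and $\st_\Gamma$ for stabilizers. Points of upper half-space are written $(z,t)$, with $z=x+iy$.

\emph{Algebraic} convergence of homomorphisms $\rho_j:G\to\PSL$ means pointwise convergence. \emph{Geometric} convergence of closed subgroups means convergence in the Chabauty topology, which is compact. The sequence $\{\rho_j\}$ converges \emph{strongly} to $\rho$ if it converges algebraically, and the groups $\rho_j(G)$ are discrete for large $j$ and converge geometrically to $\rho(G)$. It is \emph{weakly type-preserving} if, whenever $\rho(g)$ is parabolic, so is $\rho_j(g)$ for large $j$. Limit sets are compared in the Hausdorff topology.

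\begin{lemma}\label{uniform}
Suppose that Kleinian groups $\Delta_j$ converge geometrically to $\wh\Delta$. If $\wh\Delta$ contains a non-elementary Kleinian group, then it is discrete. If $\wh\Delta$ is discrete, then two sequences $g_j,g_j'\in\Delta_j$ with the same limit agree for large $j$.
\end{lemma}

\begin{proof}
This is standard. In both cases it suffices to rule out non-trivial $g_j\in\Delta_j$ tending to the identity. In the first case, J\o rgensen's inequality would force $g_j$ to fix the endpoints of two loxodromic axes with no common endpoint. In the second, the powers of the $g_j$ would accumulate on a one-parameter subgroup.
\end{proof}

Finitely generated Kleinian groups are finitely presented. So if $\wh\Delta$ is discrete and $\Delta\subset\wh\Delta$ is finitely generated, the lemma gives homomorphisms $\Delta\to\Delta_j$, for large $j$, converging to the inclusion. In particular, suppose that $G$ is finitely generated and that representations $\rho_j$ with discrete images converge to $\rho$, where $\Gamma=\rho(G)$ is a non-elementary Kleinian group. Then $\rho_j$ factors through $\rho$ for large $j$. We may therefore assume that $G=\Gamma$ and that $\rho$ is the inclusion.

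\subsection{Cusps and ends}\label{ends}

Let $\Gamma$ be a finitely generated, non-elementary Kleinian group, and put $X=\HH\cup\Omega(\Gamma)$. \emph{Standard coordinates} at a parabolic fixed point $p$ are coordinates in which $p=\infty$ and $\gamma_p(z)=z+1$ is a shortest translation in $\Gamma_p=\st_\Gamma(p)$. Let $B_p$ be the horoball $\{t>T\}$.

If $p$ has rank one, we may assume that $\Gamma_p$ is generated by $\gamma_p$ and possibly $z\mapsto -z$. Such a point has two \emph{sides}, $y\to\pm\infty$. A side is \emph{free} if the half-plane $\{\pm y>L\}$ lies in $\Omega(\Gamma)$ for large $L$, and we then call $\{\pm y>L,\ 0\le t\le T\}$ its \emph{flange}. The free sides correspond to the punctures of $\Omega(\Gamma)/\Gamma$. We say that $p$ is \emph{singly} or \emph{doubly cusped} if it has one or two free sides. In either case $\gamma_p$ is a \emph{boundary parabolic}.

Let $N_T=(\HH-\bigcup B_p)/\Gamma$, with $T$ and $L$ large. The following facts are standard for torsion-free groups (see \cite{Bon,MT}), and follow in general from Selberg's lemma.
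\begin{itemize}
\item There are finitely many orbits of parabolic fixed points, and $N_T$ has finitely many ends. Each end has a neighborhood which either misses the convex core or lies in it. In the latter case the end is \emph{geometrically infinite}.
\item A half-plane $\{t=T,\ \pm y>L\}$ at a rank one point runs out a geometrically infinite end exactly when its side is not free.
\item Remove from $X$ the horoballs, the flanges, and the preimages of open neighborhoods of the geometrically infinite ends. What remains has compact quotient, and such sets exhaust $X$.
\end{itemize}

Let $E$ be a component of the removed set, and let $H=\st_\Gamma(E)$. Then $E/H$ is a neighborhood of an end of $X/\Gamma$. By tameness \cite{Ag,CG}, once this neighborhood is small enough, $H$ is finitely generated and does not change when the neighborhood is shrunk. We fix such neighborhoods, with parameters $T_0$ and $L_0$, and call the groups $H$ the \emph{end groups} of $\Gamma$. They form finitely many conjugacy classes.

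There are two possibilities. The group $H$ may be elementary, and then $H=\Gamma_p$ for a point $p$ which has rank two or is doubly cusped. Otherwise $E/H$ is made of geometrically infinite ends, the adjacent rank one cusps, and their flanges. These ends are also geometrically infinite ends for $H$, since $E/H$ lifts isometrically to the cover determined by $H$.

We call $\Delta$ a \emph{virtual fiber} of $\wh\Delta\supset\Delta$ if $\wh\Delta$ is a lattice and some finite index subgroup of $\Delta$ is the fiber group of a finite manifold cover of $\HH/\wh\Delta$ which fibers over the circle. The next theorem combines tameness with results of Thurston and Canary \cite{Ca}. For orbifold targets, see \cite{Ag} and \cite{CL}.

\begin{theorem}\label{covering}
Let $H$ be a finitely generated, non-elementary Kleinian group.
\begin{enumerate}
\item There is a constant $D$ such that every point of $CH(H)$ is moved at most $D$ by an element of $H$ of infinite order.
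\item If $H$ lies in a Kleinian group $\wh H$ and is not a virtual fiber of $\wh H$, then each geometrically infinite end for $H$ has a closed neighborhood on which $\HH/H\to\HH/\wh H$ is finite-to-one.
\end{enumerate}
\end{theorem}

The map in (2) is also proper on this neighborhood. Otherwise some sequence exiting the end has convergent image. We may choose it at a definite distance from the horoballs, and then the limit has infinitely many preimages in the neighborhood.

\subsection{Deformations of a rank one cusp}

For the rest of this section, $\rho_j:\Gamma\to\PSL$ are arbitrary homomorphisms converging to the inclusion, and $\kappa_j=\ker\rho_j$. The preimage of $\Gamma$ in $\mathrm{SL}_2(\C)$ is finitely presented. So for large $j$, the $\rho_j$ lift to homomorphisms of this preimage which fix $-I$ and converge to the inclusion. We use these lifts in matrix formulas.

Let $p$ have rank one. There are $\lambda_j\to0$ and matrices $\beta_j\to I$ such that
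\[
\rho_j(\gamma_p)=\beta_j\exp(\xi_j)\beta_j^{-1},\qquad
\xi_j=\begin{pmatrix}0&1\\ \lambda_j^2/4&0\end{pmatrix}.
\]
Indeed, let $\beta_j$ have columns $(\log\rho_j(\gamma_p))v_j$ and $v_j$, where $v_j\to(0,1)$. If $\Gamma_p$ contains $\iota(z)=-z$, take $v_j$ to be an eigenvector of $\rho_j(\iota)$, so that $\rho_j(\iota)=\beta_j\iota\beta_j^{-1}$. Define
\[
\Phi_j(z,t)=\beta_j\exp(z\xi_j)\cdot(0,t).
\]
These maps are $\rho_j|_{\Gamma_p}$-equivariant and converge to the identity. We choose them for one point $p$ in each orbit, and transport them equivariantly to the others.

If $\lambda_j=0$, then $\Phi_j$ is an isometry, and we set $\omega_j=0$. Otherwise set $\omega_j=2\pi i/\lambda_j$. Then $\Phi_j$ restricts to a covering map from $\C\times[0,2/|\lambda_j|)$ onto the complement in $\HH\cup\rs$ of the closed axis of $\rho_j(\gamma_p)$, with deck group $\Z\omega_j$. Put $h_j=|\mathrm{Im}\,\omega_j|$. Thus $\rho_j(\gamma_p)$ is loxodromic exactly when $h_j>0$.

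Let $g$ be a loxodromic element of a Kleinian group $\Delta$. Define $m(g,\Delta)\ge 0$ to be the supremum of the moduli of the annuli $A/\langle g\rangle$, where $A\subset\Omega(\Delta)$ is a simply connected, $g$-invariant domain. We normalize so that $\{0<y<w\}/\Z$ has modulus $w$. If $g$ is not loxodromic, put $m(g,\Delta)=\infty$. Given Kleinian groups $\Delta_j$ containing $\rho_j(\gamma_p)$, we say that $\gamma_p$ is \emph{pinched} in $\{\Delta_j\}$ if
\[
m(\rho_j(\gamma_p),\Delta_j)\to\infty .
\]
Informally, whenever $\rho_j(\gamma_p)$ is loxodromic it is represented by a very short curve on the conformal boundary. We do not prescribe where on the boundary this curve lies.

The first part of the next lemma is well known; compare \cite{JM,Mc2}.

\begin{lemma}\label{cyclic}
Suppose that $\rho_j(\gamma_p)$ lies in a Kleinian group $\Delta_j$.
\begin{enumerate}
\item The geometric limits of subsequences of $\{\langle\rho_j(\gamma_p)\rangle\}$ are the groups of translations by the limits of $\{\Z+\Z\omega_j\}$. In particular, the sequence converges to $\langle\gamma_p\rangle$ if and only if $h_j\to\infty$ along the loxodromic terms and $\omega_j\in\Z$ for all but finitely many elliptic terms.
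\item $\gamma_p$ is pinched in $\{\Delta_j\}$ if and only if, along the loxodromic terms, there are open intervals $I_j$ with $h_j\ge|I_j|\to\infty$ and $\Phi_j(\{y\in I_j,\ t=0\})\subset\Omega(\Delta_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper right entry of $\exp(z\xi_j)$ is $(2/\lambda_j)\sinh(\lambda_jz/2)$. So if $\exp(z_j\xi_j)$ is bounded, then $z_j$ is bounded modulo $\omega_j$. This gives (1).

In (2), the intervals clearly give pinching. Conversely, an annulus $A/\langle\rho_j(\gamma_p)\rangle$ embeds in the torus $\C/(\Z+\Z\omega_j)$, which has area $h_j\le|\omega_j|$. Its core represents a class $1+n\omega_j$, so its modulus is at most $h_j/|1+n\omega_j|^2$. Since $|\omega_j|\to\infty$, an annulus of large modulus has $n=0$ and lifts to $\C/\Z$. There it contains a straight annulus whose modulus is smaller by at most a universal constant (Theorem 2.1 of \cite{Mc1}).
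\end{proof}

\subsection{Equivariant maps}

We need a form of the Ehresmann--Thurston principle (see \cite{CEG}) which includes the sphere at infinity.

\begin{lemma}\label{maps}
There are $\Gamma$-invariant open sets $X_j\subset X$, which eventually contain any given compact set, and $\rho_j$-equivariant local diffeomorphisms $f_j:X_j\to\HH\cup\rs$ which converge smoothly to the identity on compact sets. On the fixed horoball and flanges at each rank one point, $f_j$ agrees with $\Phi_j$.
\end{lemma}

\begin{proof}
Choose a smooth function $\psi\ge0$ on $X$ whose translates form a locally finite partition of unity. The matrix-valued functions
\[
u_j(w)=\sum_{\gamma\in\Gamma}\psi(\gamma^{-1}w)\,\rho_j(\gamma)\gamma^{-1}
\]
converge smoothly to $I$ on compact sets, and satisfy $u_j(\gamma w)=\rho_j(\gamma)u_j(w)\gamma^{-1}$. At a rank one point $p$, the functions $\beta_j\exp(z\xi_j)\left(\begin{smallmatrix}1&-z\\0&1\end{smallmatrix}\right)$ have the same properties for $\gamma\in\Gamma_p$. Use an invariant cutoff function to make $u_j$ equal to these on the horoballs and flanges. Put $f_j(w)=u_j(w)\cdot w$, and let $X_j$ be the set where $u_j$ is invertible and $f_j$ is a local diffeomorphism.
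\end{proof}

\begin{lemma}\label{embed}
Let $H\subset\Gamma$, and suppose that the groups $\rho_j(H)$ are discrete and converge geometrically to a discrete group $\wh H$. Let $S\subset\HH$ be closed, let $J=\st_H(S)$, and suppose that $S/J$ is compact and that $gS\cap S=\emptyset$ for all $g\in\wh H-J$. Then for large $j$, $f_j$ induces a proper embedding of $S/(J\cap\kappa_j)$ in $\HH$.
\end{lemma}

\begin{proof}
The map is proper because $\rho_j(J)$ is discrete. Suppose that injectivity fails along a subsequence. Then $f_j(w_j)=f_j(g_jw_j')$, where $g_j\in J$, the points $w_j$ and $g_jw_j'$ are inequivalent under $J\cap\kappa_j$, and we may assume that $w_j\to w$ and $w_j'\to w'$ in $S$. A subsequence of $\{\rho_j(g_j)\}$ converges to some $g\in\wh H$ with $gw'=w$, so $g\in J$. By Lemma \ref{uniform}, $\rho_j(g_j)=\rho_j(g)$ for large $j$. As $f_j$ is eventually injective on a fixed neighborhood of $w$, we get $w_j=gw_j'=(gg_j^{-1})g_jw_j'$, a contradiction.
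\end{proof}

\subsection{Gluing immersed regions}

An \emph{immersed region} is a connected $3$-manifold $Z$ with boundary, together with a map $f:Z\to\HH$ which is locally a homeomorphism onto a domain with piecewise smooth boundary. We give $Z$ the induced path metric. If $Z$ is complete and has no boundary, then $f$ is a covering map, and hence a homeomorphism.

Call a piecewise smooth surface $S\subset\HH$ \emph{uniform} if it is a closed subset and there are constants $r,C>0$ such that points of $S$ at distance $d<r$ are joined in $S$ by a path of length at most $Cd$. Horospheres and equidistant cylinders are uniform. So is a properly embedded surface, with transverse corners, which extends transversely to $\Omega(\Delta)$ and has compact quotient in $(\HH\cup\Omega(\Delta))/\Delta$, for some Kleinian group $\Delta$ preserving it.

\begin{lemma}\label{glue}
Let $Z$ be a complete immersed region, and let $\{S_i\}$ be a locally finite family of disjoint subsurfaces of $\partial Z$, each a closed subset. Suppose that $f$ embeds $S_i$ in the boundary of a closed, piecewise smooth domain $Y_i\subset\HH$ lying on the opposite side from $Z$. If the surfaces $f(S_i)$ are uniform with common constants, then attaching a copy of each $Y_i$ along $S_i$ produces a complete immersed region.
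\end{lemma}

\begin{proof}
Let $c$ be a path of finite length defined on $[0,1)$. If it eventually stays in one $Y_i$, it converges. Otherwise it meets $Z$ at times tending to $1$. Once its remaining length is less than $r$, each excursion into a $Y_i$ can be replaced by a path in $S_i$ which is at most $C$ times as long. The resulting path converges in $Z$. So $c$ has an accumulation point, and therefore converges.
\end{proof}

\section{The main results}

We now state our criterion. If $\Gamma\subset\wh\Gamma$, a \emph{new root} is an element of $\wh\Gamma-\Gamma$ of infinite order which has a non-trivial power in $\Gamma$.

\begin{theorem}\label{main}
Let $G$ be a finitely generated group, and let $\rho_j:G\to\PSL$ be representations with discrete images which converge algebraically to $\rho$. Suppose that $\Gamma=\rho(G)$ is a non-elementary Kleinian group and that $\{\rho_j(G)\}$ converges geometrically to $\wh\Gamma$. Then
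\[
\wh\Gamma=\Gamma\qquad\mbox{and}\qquad\Lambda(\rho_j(G))\to\Lambda(\Gamma)
\]
if and only if the following conditions hold:
\begin{enumerate}
\item $\wh\Gamma$ contains no new roots;
\item every boundary parabolic of $\Gamma$ is pinched in $\{\rho_j(G)\}$;
\item $\Gamma$ is not a virtual fiber of $\wh\Gamma$.
\end{enumerate}
\end{theorem}

Condition (3) is automatic if $\Omega(\Gamma)$ is non-empty, and (2) is vacuous if $\Omega(\Gamma)/\Gamma$ has no punctures. We first draw two corollaries. In proving them we may pass to a geometrically convergent subsequence and take $G=\Gamma$.

\begin{corollary}\label{faithful}
Let $\{\rho_j\}$ be a sequence of discrete faithful representations of a finitely generated group $G$, converging algebraically to $\rho$ with $\rho(G)$ non-elementary. Then $\{\rho_j\}$ converges strongly if and only if every boundary parabolic of $\rho(G)$ is pinched. In this case the limit sets converge.
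\end{corollary}

\begin{proof}
We claim that (1) and (3) always hold. For (1) we use an argument of Anderson (see Theorem 1.3 of \cite{BS}). Suppose that $\rho_j(g_j)\to g$ and that $g^n\in\Gamma$ has infinite order. By Lemma \ref{uniform} and faithfulness, $g_j^n=g^n$ for large $j$. There are finitely many such roots in $\PSL$, so $g\in\Gamma$.

If (3) fails, some $g=\lim\rho_j(g_j)$ outside $\Gamma$ normalizes a finite index subgroup of $\Gamma$. For each generator $a$ of this subgroup, the same reasoning gives $g_jag_j^{-1}=gag^{-1}$ for large $j$. Hence $g=g_j\in\Gamma$, a contradiction.

So pinching implies both kinds of convergence. Conversely, Bowditch \cite{Bow} proved that limit sets converge along strongly convergent sequences of discrete faithful representations of a finitely generated, torsion-free, non-abelian group. Apply this to a finite index subgroup of $G$, and then apply Theorem \ref{main}.
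\end{proof}

The second corollary extends the root criterion of \cite{BS} to groups with torsion, and adds the convergence of limit sets.

\begin{corollary}\label{wtp}
In the setting of Theorem \ref{main}, a weakly type-preserving sequence converges strongly if and only if there are no new roots. In this case the limit sets converge.
\end{corollary}

\begin{proof}
Condition (2) is clear, so we need only check (3). If it fails, extend $\rho_j$ to homomorphisms $\wh\rho_j:\wh\Gamma\to\rho_j(\Gamma)$ converging to the inclusion. Every cusp subgroup of the lattice $\wh\Gamma$ contains a parabolic element of $\Gamma$, so $\wh\rho_j$ keeps the cusps parabolic. By Marden's stability theorem \cite{Ma}, $\wh\rho_j$ is injective for large $j$. This is impossible, since the proper subgroup $\Gamma$ has the same image as $\wh\Gamma$.
\end{proof}

No condition in Theorem \ref{main} can be omitted. In Example 1 of \cite{BS}, only (1) fails. In Brock's examples \cite{Br}, only (2) fails, although the new cusps still have rank one in the geometric limit. Finally, restrict the holonomies of the $1/j$ surgeries on the figure-eight knot to the fiber group $\Gamma$. The restrictions are onto, because $\Gamma$ is the commutator subgroup and the filled manifolds are homology spheres. So $\wh\Gamma$ is the knot group, $\wh\Gamma/\Gamma\cong\Z$, and only (3) fails.

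We deduce Theorem \ref{main} from the following statement about end groups.

\begin{proposition}\label{key}
Let $\Gamma$ be a finitely generated, non-elementary Kleinian group, and let $\rho_j:\Gamma\to\PSL$ be homomorphisms converging to the inclusion. Suppose that for every end group $H=\st_\Gamma(E)$, the group $\rho_j(H)$ is discrete for large $j$, and that for every geometric limit $\wh H$ of a subsequence of $\{\rho_j(H)\}$:
\begin{enumerate}
\item[(a)] every element of $\wh H$ of infinite order with a non-trivial power in $H$ lies in $\Gamma$;
\item[(b)] every boundary parabolic $\gamma_p$ with $B_p\subset E$ is pinched in $\{\rho_j(H)\}$;
\item[(c)] $H$ is not a virtual fiber of $\wh H$.
\end{enumerate}
Then $\{\rho_j\}$ converges strongly and $\Lambda(\rho_j(\Gamma))\to\Lambda(\Gamma)$. Moreover, for large $j$, the kernel $\kappa_j$ of $\rho_j$ is generated by its intersections with the end groups.
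\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{key}]
Take $G=\Gamma$. Suppose that $\wh\Gamma=\Gamma$ and that the limit sets converge. Then (1) and (3) are clear. Let $\{y>L\}\subset\Omega(\Gamma)$ be a free side of $p$, and let $I\subset(L,\infty)$ be a compact interval. For large $j$, $\Phi_j$ maps $[0,1]\times I$, and hence $\R\times I$, into $\Omega(\rho_j(\Gamma))$. If $\rho_j(\gamma_p)$ is loxodromic, this forces $h_j>|I|$, as $\rho_j(\Gamma)$ is non-elementary. So $\gamma_p$ is pinched, by Lemma \ref{cyclic}.

Conversely, assume (1), (2) and (3). Since $\wh H\subset\wh\Gamma$ and $\Omega(\rho_j(H))\supset\Omega(\rho_j(\Gamma))$, conditions (a) and (b) hold. If (c) fails, then $\wh\Gamma$ is a lattice and $H$ is a virtual fiber of $\wh\Gamma$. The intermediate group $\Gamma$ is then either a virtual fiber or a lattice. The first case is excluded by (3), and the second because the end groups of a lattice are elementary. Hence Proposition \ref{key} applies.
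\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
There are four steps. In Step 1 we choose a large invariant region $K\subset X$, with compact quotient, whose boundary is adapted to the groups $\wh H$. In Step 2 we use pinching to build walls in $\HH$, which play the role of horospheres for the approximates. In Step 3 we enlarge $(K\cap\HH)/\kappa_j$, first up to the walls and then across them, and conclude that $f_j$ embeds it. In Step 4 we derive the conclusions.

It suffices to prove that every subsequence has a further subsequence satisfying the conclusions. So we may assume that each $\{\rho_j(H)\}$ converges geometrically to a group $\wh H$. We may also assume, for each rank one point $p$ with $B_p\subset E$, that the type of $\rho_j(\gamma_p)$ is constant and that $m(\rho_j(\gamma_p),\rho_j(H))$ converges in $[0,\infty]$. We work with one $E$ from each $\Gamma$-orbit, and transport all constructions equivariantly.

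\medskip\noindent
{\bf Step 1:} Suppose first that $H=\Gamma_p$ is elementary, and let $P$ be its translation subgroup. Any geometric limit $\wh P$ of $\{\rho_j(P)\}$ commutes with $P$, so it consists of translations. If $p$ is doubly cusped, these translations are real, by (b) and Lemma \ref{cyclic}. Thus $\wh P/P$ is a closed subgroup of a torus or a circle. It is torsion-free by (a), and so is trivial. Hence $\wh P=P$ and $\wh H=H$.

Now suppose that $H$ is non-elementary, so that $\wh H$ is discrete. Let $\cP$ be the set of parabolic fixed points $p$ with $B_p\subset E$. Each has a side running out a geometrically infinite end. By (c) and Theorem \ref{covering}, $p$ has rank one in $\wh H$. So by (a),
\begin{equation}\label{primitive}
\mbox{the translation subgroup of $\st_{\wh H}(p)$ is $\langle\gamma_p\rangle$, for all $p\in\cP$.}
\end{equation}

Let $\cP'\subset\cP$ consist of the points $p$ for which $\gamma_p$ is pinched in $\{\rho_j(H)\}$. By (b), points of $\cP-\cP'$ have no free side. If $p,q\in\cP$ are $\wh H$-equivalent, then (\ref{primitive}) and Lemma \ref{uniform} show that $\rho_j(\gamma_p)$ is conjugate in $\rho_j(H)$ to $\rho_j(\gamma_q)^{\pm1}$ for large $j$. So no point of $\cP'$ is $\wh H$-equivalent to a point of $\cP-\cP'$.

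For every parabolic fixed point $q$ of $\wh H$, let $\wh B_q$ be the horoball of height $T>T_0$ in standard coordinates for $\wh H$. For large $T$ these horoballs have disjoint closures, and $\wh B_p=B_p$ for $p\in\cP$. We claim that, for large $T$,
\begin{equation}\label{miss}
\mbox{the closure of $\wh B_q$ misses $E\cap CH(H)$, for all $q\notin\cP$.}
\end{equation}
Indeed, if $T$ is large compared with $D$ in Theorem \ref{covering}, and this closure meets $CH(H)$, then $q$ is a parabolic fixed point of $H$. Such points form finitely many $H$-orbits. So after increasing $T$, the closure of $\wh B_q$ lies in the horoball of height $T_0$ for $\Gamma$ at $q$, which misses $E$.

Let $\cB$ be the union of the $\wh H$-translates of the $B_p$ with $p\in\cP'$. Choose closed neighborhoods of the geometrically infinite ends of $N_T$ in $E/H$, with compact frontier, which lie in $CH(H)/H$ and map properly to $\HH/\wh H$. Let $V$ be the union of their preimages in $E$ and the closed horoballs at the points of $\cP-\cP'$. Then $V\subset\HH-\cB$, and $V/H$ maps properly to $\HH/\wh H$. Since points of $\cP-\cP'$ have no free side, the frontier of $V$ in $\HH-\cB$ is compact modulo $H$.

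Choose a smooth, $\wh H$-invariant function $\varphi\ge0$ on $\HH-\cB$ which is proper modulo $\wh H$, and which has the form $(y-y_p)^2$ near $\partial B_p$ for $p\in\cP'$. Let $R$ be a large regular value, greater than all values of $\varphi$ on the frontier of $V$. Then $V\cap\{\varphi\ge R\}$ is a union of components of $\{\varphi\ge R\}$. Let $U$ be the union of those which have non-compact image in $V/H$. It contains all of $V$ except for a set which is relatively compact modulo $H$.

Let $U'$ be a component of $U$, and put $\wh J=\st_{\wh H}(U')$. By properness, $\wh J\cap H$ has finite index in $\wh J$. It is non-elementary, since the image of $U'$ contains a neighborhood of a geometrically infinite end. A non-elementary Kleinian group is generated by its loxodromic elements, so (a) gives $\wh J\subset\Gamma$. As $U'\subset E$, it follows that $\wh J\subset H$.

Let $W=U\cap\{\varphi=R\}$. This is a smooth surface, compact modulo $H$, whose boundary consists of lines $\{y=\mathrm{const}\}$ in the horospheres at points of $\cP'$. By the last paragraph, each component $S$ of $W$ satisfies the hypotheses of Lemma \ref{embed}.

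Now take $L>L_0$ large, and remove from $X$ the $\Gamma$-translates of the following sets:
\begin{itemize}
\item for an elementary end group, its horoball and flanges;
\item for a non-elementary end group, $U-W$ and the horoballs and flanges at the points of $\cP'$.
\end{itemize}
What remains is a piecewise smooth manifold with compact quotient. Given a compact set $C\subset X$, enlarge it so that $\Gamma C$ is connected, and choose $T$, $R$ and $L$ so large that $\Gamma C$ misses the removed set. Let $K$ be the component of the remainder containing $\Gamma C$, and put $K^\circ=K\cap\HH$.

When $H$ is non-elementary, the part of $\partial K^\circ$ in $E$ is made of three kinds of pieces: components of $W$, \emph{horizontal strips} $\{a\le y\le b,\ t=T\}$, and \emph{vertical strips} $\{y=\pm L,\ 0<t\le T\}$. The strips belong to points of $\cP'$, and $f_j=\Phi_j$ near them.

\medskip\noindent
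{\bf Step 2:} Fix a non-elementary end group $H$, and put $\Delta_j=\rho_j(H)$. Let $\cG_j$ be the set of $\Delta_j$-conjugates of the elements $\rho_j(\gamma_p)^{\pm1}$ with $p\in\cP$. Define $\cG_j'$ in the same way using $\cP'$. For $g=\rho_j(\gamma_p)^{\pm 1}$, let $B(g)$ be the open tube or horoball bounded by $\Phi_j(\{t=T\})$, and extend this definition by conjugation. Then $B(g)$ is the set of points which $g$ moves less than a number $\epsilon(g)$. As $j\to\infty$, these numbers tend to the distance $\epsilon$ from $(0,T)$ to $(1,T)$. We may assume that $\epsilon$ is less than the Margulis constant.

\begin{lemma}\label{tubes}
For large $j$, if $g,g'\in\cG_j$ and $g'\ne g^{\pm1}$, then $B(g)$ and $B(g')$ have disjoint closures. Moreover, $f_j(W-\partial W)$ misses the closure of $B(g)$ for all $g\in\cG_j'$.
\end{lemma}

\begin{proof}
If the closures meet, then $\langle g,g'\rangle$ is elementary. For large $j$ neither element has order at most $6$, so they have the same fixed points. Hence we may assume that $B(g)\subset B(g')$ and that $g=\rho_j(\gamma_p)$, with $p$ in a fixed finite set. Suppose that this happens for infinitely many $j$. Then the elements $g'$ subconverge to a translation in $\wh H$, which moves $(0,T)$ at most $\epsilon$. By (\ref{primitive}) and Lemma \ref{uniform}, $g'=g^{\pm1}$ for large $j$.

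Next suppose, along a subsequence, that $w_j\in W$ and that $f_j(w_j)$ lies in the closure of $B(g_j)$, where $g_j\in\cG_j'$. We may assume that $w_j\to w\in W$, and that $g_j$ tends to a parabolic element of $\wh H$ moving $w$ at most $\epsilon$. If $q$ is its fixed point, then $w$ lies in the closure of $\wh B_q$. So $q\in\cP$, by (\ref{miss}). For large $j$, $g_j$ is a power of $\rho_j(\gamma_q)$, and so equals $\rho_j(\gamma_q)^{\pm1}$ by the first part. Hence $q\in\cP'$ and $w\in\partial B_q$. Since $f_j=\Phi_j$ near $w$, we get $w_j\in\partial W$ for large $j$.
\end{proof}

We now join each loxodromic tube to the domain of discontinuity. For loxodromic $g\in\cG_j'$, use the coordinates given by $\Phi_j$. Let $A(g)$ be the set of $y\in\R$ for which $\Phi_j(\R+iy,0)$ meets $\Lambda(\Delta_j)$. It is closed, non-empty and $h_j$-periodic. By Lemma \ref{cyclic}, there are $s_j\to\infty$ such that all the sets
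\[
O(g)=\{y\in\R: d(y,A(g))>s_j\}
\]
are non-empty. Define
\[
Q(g)=B(g)\cup\Phi_j(\{y\in O(g),\ 0<t\le T\}).
\]
For the other $g\in\cG_j'$, put $Q(g)=B(g)$. The coordinates are unique up to $z\mapsto\pm z+c$, so this family of sets is $\Delta_j$-invariant.

\begin{lemma}\label{slabs}
For large $j$, the distinct sets $Q(g)$ have disjoint closures and form a locally finite family. Their closures meet $f_j(W)$ only in $f_j(\partial W)$, along the boundaries of the $B(g)$.
\end{lemma}

\begin{proof}
The hulls $CH(\Delta_j)$ all meet a fixed compact set. So there is a neighborhood $C_j$ of $CH(\Delta_j)$, of radius independent of $j$, which contains $f_j(W)$ and meets every $B(g)$.

Let $w_j$ lie in the closure of $Q(g_j)-B(g_j)$. Apply an isometry so that $\Phi_j(z,t)=\exp(z\xi_j)\cdot(0,t)$ and $w_j=(0,t_j)$, with $t_j\le T$. In this position, $\Lambda(\Delta_j)$ misses $\Phi_j(\{|z|<s_j,\ t=0\})$. So $\Lambda(\Delta_j)$, and with it $C_j$, converges to the point $\infty$. In particular, $w_j\notin f_j(W)$ for large $j$.

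We claim that $w_j$ is eventually strictly closer to $B(g_j)$ than to any other $B(g')$. If not, the closure of $B(g')$ contains a point within $\log(T/t_j)$ of $w_j$, and this point lies in $\{|z|\le T,\ t\le T\}$. The closure also contains a point of $C_j$, and it is convex. For large $j$, the geodesic between these two points crosses $\{|z|\le T+1,\ t=2T\}$, which lies in $B(g_j)$. This contradicts Lemma \ref{tubes}.

Thus every point in the closure of $Q(g)$ has $B(g)$ as its unique nearest tube or horoball. This gives disjointness. It also gives local finiteness, since the $B(g)$ are locally finite by discreteness. The last assertion now follows from Lemma \ref{tubes}.
\end{proof}

Let $\cR_j=\HH-\bigcup_{g\in\cG_j'}Q(g)$, and call its boundary components \emph{walls}. A parabolic $g$ contributes a horosphere, and an elliptic $g$ contributes a cylinder. A loxodromic $g$ contributes the frontiers of the sets
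\[
\Phi_j(\{a\le y\le b,\ 0<t\le T\}),
\]
where $[a,b]$ is a component of $\R-O(g)$. Since $b-a<h_j$, these walls are properly embedded \emph{planes}. This is the point of pinching: the boundary of the tube itself is not simply connected.

For a fixed $p\in\cP'$ with $g=\rho_j(\gamma_p)$ loxodromic, the sets $A(g)$ meet a fixed bounded interval. So the component $[a_j,b_j]$ of $\R-O(g)$ containing $0$ satisfies $a_j\to-\infty$ and $b_j\to\infty$. If $g$ is not loxodromic, put $a_j=-\infty$ and $b_j=\infty$. In all cases, for large $j$, $f_j$ maps each horizontal strip into a wall, and maps $W$ into $\cR_j$.

\medskip\noindent
{\bf Step 3:} Let $j$ be large. Only finitely many conjugacy classes in $\Gamma$ have fixed points in $K$, so $\kappa_j$ acts freely on $K$. Hence $f_j$ makes $Z=K^\circ/\kappa_j$ an immersed region. Since $K/\Gamma$ is compact and $f_j$ is a local diffeomorphism up to the sphere at infinity, $f_j$ distorts hyperbolic lengths by a bounded factor. So $Z$ is complete.

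We first attach pieces to $Z$ in the non-elementary ends. Let $S\subset\partial K^\circ$ be a component of $W$. By Lemmas \ref{embed}, \ref{tubes} and \ref{slabs}, $f_j$ properly embeds the image of $S$ in $Z$ into the manifold $\cR_j$.

We claim that $f_j(S)$ separates its component of $\cR_j$. By the Mayer--Vietoris sequence for $\HH$, the group $H_1(\cR_j)$ is generated by loops in walls. So it is generated by the round circles in the cylindrical walls. The surface $f_j(S)$ meets such a wall in a discrete family of these circles, so the generators can be chosen to miss it. Thus every loop meets $f_j(S)$ an even number of times, which proves the claim. Attach to $Z$, along the image of $S$, the closure of the side of $f_j(S)$ in $\cR_j$ which faces away from $Z$.

Along the image of a vertical strip $\{y=L\}$, attach
\[
\Phi_j(\{L\le y\le b_j,\ 0<t\le T\}),
\]
and treat a strip $\{y=-L\}$ in the same way using $a_j$. The image of the strip in $Z$ is embedded by $f_j$. In the loxodromic case this holds because $b_j-a_j<h_j$. In the elliptic case, (\ref{primitive}) and Lemma \ref{cyclic} give $\omega_j\in\Z$, so the deck group of $\Phi_j$ is generated by $\gamma_p^{\omega_j}\in\kappa_j$.

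For fixed $j$, the attaching surfaces are uniform and fall into finitely many congruence classes. By Lemma \ref{glue}, we obtain a complete immersed region $Z'$.

We claim that each component $\Sigma$ of $\partial Z'$ is properly embedded in $\HH$. Suppose first that $\Sigma$ comes from a non-elementary end. After translating, we may assume that this end is $E/H$. By construction, $\Sigma$ maps by a local homeomorphism into a wall of $\cR_j$. Since $Z'$ is complete, this map is a covering. If the wall is a plane, it is therefore a homeomorphism. If the wall is a cylinder, each piece of $\Sigma$ contains a circle which maps homeomorphically onto a round circle of the wall. So the covering again has degree one.

If $\Sigma$ comes from a rank two point, the claim follows from Lemma \ref{embed}, since $\wh H=H$. If it comes from a doubly cusped point, it is the image of the frontier of $\{|y|\le L,\ 0<t\le T\}$. Since $\wh P=P$, Lemma \ref{cyclic} shows that $h_j>2L$ or $\omega_j\in\Z$. In either case $\Phi_j$ properly embeds $\Sigma$.

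The image of each $\Sigma$ separates $\HH$ into two parts. Attach to $\Sigma$ the closure of the part facing away from $Z'$. These surfaces are again uniform and fall into finitely many congruence classes. So Lemma \ref{glue} gives a complete immersed region $Z''$ without boundary, and $Z''\to\HH$ is a homeomorphism. In particular, $Z$ is embedded. We have shown that for every compact $C\subset X$ and all large $j$,
\begin{equation}\label{inj}
\mbox{if $w,w'\in\Gamma C\cap\HH$ and $f_j(w)=f_j(w')$, then $w'\in\kappa_jw$.}
\end{equation}

\medskip\noindent
{\bf Step 4:} Choose $o\in\HH$ with trivial stabilizer, and a ball $C$ about $o$ which is disjoint from its translates. By (\ref{inj}), if $\rho_j(\gamma)$ moves $f_j(o)$ into $f_j(C)$, then $\gamma\in\kappa_j$. So $\rho_j(\Gamma)$ is discrete.

Suppose that $\rho_j(\gamma_j)\to g$ along a subsequence. Then $f_j(\gamma_jo)\to g(o)$, so $f_j(\gamma_jo)=f_j(w_j)$ for some points $w_j\to g(o)$. Apply (\ref{inj}) to a compact set containing $o$ and the $w_j$. After multiplying $\gamma_j$ by an element of $\kappa_j$, we have $\gamma_jo=w_j$. Then $\gamma_j$ takes finitely many values, and $g\in\Gamma$. So the convergence is strong.

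Loxodromic fixed points are dense in $\Lambda(\Gamma)$, so every point of $\Lambda(\Gamma)$ is a limit of points of $\Lambda(\rho_j(\Gamma))$. Given $\zeta\in\Omega(\Gamma)$, choose a compact neighborhood $C$ of $\zeta$ in $X$ which misses $\Gamma o$. For large $j$, $f_j(C)$ contains a fixed neighborhood of $\zeta$ in $\HH\cup\rs$. By (\ref{inj}), applied to $C\cup\{o\}$, it misses the orbit $\rho_j(\Gamma)f_j(o)$. So the limit sets do not accumulate at $\zeta$, and they converge to $\Lambda(\Gamma)$.

Finally, let $\kappa_j'$ be the normal subgroup generated by the intersections of $\kappa_j$ with the end groups. The stabilizer of each component of $\partial K^\circ$ lies in an end group. So the connected covering $K^\circ/\kappa_j'\to Z$ is trivial over each component of $\partial Z$. Each component of $Z''-Z$ is attached to a single component of $\partial Z$, so the covering extends over $Z''\cong\HH$. Hence $\kappa_j'=\kappa_j$.
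\end{proof}

\section{Generalizations}

Proposition \ref{key} does not assume that $\rho_j(\Gamma)$ is discrete. It therefore gives a stability theorem for all finitely generated, non-elementary Kleinian groups. For geometrically finite groups, the end groups are the cusp subgroups, and one recovers results of the kind proved in \cite{Ma,Th,Mc2}.

\begin{theorem}\label{general}
Let $\Gamma$ be a finitely generated, non-elementary Kleinian group, and let $\rho_j:\Gamma\to\PSL$ be arbitrary homomorphisms converging to the inclusion. The following are equivalent.
\begin{enumerate}
\item The groups $\rho_j(\Gamma)$ are discrete for large $j$ and converge geometrically to $\Gamma$, and their limit sets converge to $\Lambda(\Gamma)$.
\item For every end group $H$, the group $\rho_j(H)$ is discrete for large $j$, and conditions (a), (b) and (c) of Proposition \ref{key} hold.
\end{enumerate}
In this case, for large $j$, the kernel of $\rho_j$ is generated by its intersections with the end groups.
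\end{theorem}

\begin{proof}
The proof of Theorem \ref{main} shows that (1) implies (2). The rest is Proposition \ref{key}.
\end{proof}

\begin{corollary}\label{relative}
Let $\Gamma$ and $\rho_j$ be as in Theorem \ref{general}, and suppose that each $\rho_j$ is discrete and faithful on every end group. If the restriction to every end group converges strongly, then $\rho_j$ is discrete and faithful for large $j$, the sequence converges strongly, and the limit sets converge. This is always the case if $\{\rho_j\}$ is weakly type-preserving.
\end{corollary}

\begin{proof}
Since $\wh H=H$, conditions (a) and (c) hold. Condition (b) follows from Lemma \ref{cyclic} if $H$ is elementary, and from Corollary \ref{faithful} otherwise. Now apply Theorem \ref{general}.

If the sequence is weakly type-preserving, its restrictions to non-elementary end groups converge strongly, by Corollary \ref{faithful}. For an elementary end group, the images of the translation subgroup are, after conjugations tending to the identity, groups of translations with convergent bases. So these restrictions also converge strongly.
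\end{proof}

When no singly cusped parabolic is new, the criterion becomes purely algebraic.

\begin{corollary}\label{centralizers}
In the setting of Theorem \ref{main}, suppose that $\rho_j(\gamma_p)$ is not loxodromic for large $j$ whenever $p$ is singly cusped. Then $\wh\Gamma=\Gamma$ if and only if the centralizer in $\wh\Gamma$ of every infinite order element of $\Gamma$ lies in $\Gamma$. In this case the limit sets converge.
\end{corollary}

\begin{proof}
The condition on centralizers is clearly necessary. Assume that it holds. It gives (a), and (b) holds at singly cusped points by hypothesis. At a doubly cusped point it implies that $\{\langle\rho_j(\gamma_p)\rangle\}$ converges to $\langle\gamma_p\rangle$, and (b) follows from Lemma \ref{cyclic}.

If (c) fails, then $\Gamma$ is a virtual fiber of $\wh\Gamma$, as in the proof of Theorem \ref{main}. A parabolic element of $\Gamma$ would then have a larger centralizer in $\wh\Gamma$, so there are none. Thus the sequence is weakly type-preserving, and the proof of Corollary \ref{wtp} gives a contradiction. So Proposition \ref{key} applies.
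\end{proof}

Theorem \ref{main} characterizes the two conclusions of \cite{AC} taken together. Corollaries \ref{faithful} and \ref{centralizers} characterize strong convergence by itself, except for unfaithful sequences in which a singly cusped parabolic is a limit of loxodromics. In that case our conditions are sufficient for strong convergence, but we have proved their necessity only when the limit sets also converge.

\end{document}
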